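\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{que}{Question}[section]
\theoremstyle{definition}
\newtheorem*{Proof}{Proof}

\newcommand{\la}{\lambda}
\newcommand{\La}{\varLambda}
\newcommand{\Si}{\varSigma}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qb}{$\quad\blacksquare$}
\numberwithin{equation}{section}

\begin{document}

\title[Common hypercyclic vectors for ergodic groups]{Common hypercyclic vectors for ergodic groups of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

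\begin{abstract}
Let $(T_a)_{a\in\R^d}$ be a strongly continuous group of operators on a separable Fr\'echet space. Suppose that
it preserves a probability measure $\mu$ of full support for which every $T_a$, $a\ne0$, is ergodic. We prove
the following.\smallskip

(i) If $\mu$ is Gaussian, then almost every vector $x$ is frequently hypercyclic for all the $T_a$, $a\neq0$, at
once. Moreover $\{T_{\la_na}x:n=1,2,\ldots\}$ is dense for every $a\ne0$, for a class of sequences $(\la_n)$
with large gaps which contains the squares, the higher powers and the primes.\smallskip

(ii) If $d=2$, then the $T_a$, $a\ne0$, have a residual set of common hypercyclic vectors, with no further
assumption on $\mu$.\smallskip

No Runge property and no mixing rate is assumed, and the group need not be topologically mixing. An example
shows that separate ergodic measures for the individual operators do not suffice.
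\end{abstract}

\maketitle

\section{Introduction}
\noindent Throughout the paper $X$ is a non-zero separable Fr\'echet space, real or complex. A vector $x$ is
\textit{hypercyclic} for a sequence $(S_n)$ of continuous linear operators on $X$ if $\{S_nx:n\in\N\}$ is dense,
and $HC(\{S_n\})$ is the set of these vectors. For the iterates of one operator $S$ we write $HC(S)$. The vector
$x$ is \textit{frequently hypercyclic} for $S$ if $\{n:S^nx\in V\}$ has positive lower density for every
non-empty open set $V$. General references are \cite{BM}, \cite{GP}.

By a \textit{group} we mean a strongly continuous group $(T_a)_{a\in\R^d}$ of operators on $X$. By the
Banach--Steinhaus theorem the map $(a,x)\mapsto T_ax$ is then continuous. We call a Borel probability measure
$\mu$ on $X$ \textit{totally ergodic} for the group if every $T_a$, $a\ne0$, preserves $\mu$ and is ergodic with
respect to it. The measure has \textit{full support} if it charges every non-empty open set. It is
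\textit{Gaussian} if every continuous real-linear functional has a centred Gaussian law.

The model for our subject is the group of translations $T_af(z)=f(z+a)$, $a\in\C$, on the space $H(\C)$ of entire
functions. Costakis and Sambarino \cite{CS} found a residual set of functions which are hypercyclic for every
$T_a$, $a\neq0$, and Shkarin \cite{Sh} added all the non-zero multiples of these operators. Tsirivas \cite{T1}
proved that $\bigcap_{a\ne0}HC(\{T_{\la_na}\})$ is residual under the following condition $(\Si)$: for each $M$
there is a subsequence of $(\la_n)$ whose moduli increase by more than $M$ at each step and have a divergent sum
of reciprocals. In \cite{T2} he treated the sequences tending to infinity with $|\la_{n+1}/\la_n|\to1$.

Bayart \cite{Ba} carried the method to groups with any number of parameters. His hypothesis is the
\textit{uniform mixing property}: for all non-empty open sets $U,V$ there is $C$ such that, whenever the points
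$0,a_1,\ldots,a_p$ are at mutual distances at least $C$, some $x\in U$ has $T_{a_j}x\in V$ for all $j$. Here $C$
does not depend on $p$. This property stands in for Runge's theorem. In all these works one constructs a
covering of the parameter set and then prescribes the orbit at a large number of separated points.

For $d=1$ and $\la_n=n$ nothing of this kind is needed. By the theorem of Conejero, M\"uller and Peris
\cite{CMP}, the operators $T_t$, $t>0$, always have the same hypercyclic vectors. One would like to have a
comparable principle for several parameters, and also for sequences with large gaps, where the semigroup
structure is lost. Some hypothesis on the group as a whole is unavoidable: in Section 6 we give a group with
$d=2$ in which every $T_a$, $a\neq0$, is chaotic, mixing and frequently hypercyclic, and which has no common
hypercyclic vector. Since the work of Flytzanis \cite{Fl} and of Bayart and Grivaux \cite{BG}, invariant measures
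have been the main alternative to direct constructions of orbits. This suggests the following.

\begin{que}\label{Q1}
Suppose that a group has a totally ergodic measure of full support. Do its operators $T_a$, $a\ne0$, have a
common hypercyclic vector? Is the same true along sequences with large gaps?
\end{que}

The ergodic theorem does not decide this, because it discards a null set for each of uncountably many $a$. We
answer both parts of the question for Gaussian measures, in every dimension, and the first part for arbitrary
measures when $d=2$.

We say that a real sequence $\La=(\la_n)$ satisfies \textit{condition $(E)$} if there are $k\in\N$, $C>0$ and
non-empty finite sets $\La_j$ of terms of $\La$ such that $L_j:=\max_{\la\in\La_j}|\la|\to+\infty$ and
\[
\#\Big\{(u_1,\ldots,u_{2k})\in\La_j^{2k}:\Big|\sum_{i\le k}u_i-\sum_{i>k}u_i\Big|\le1\Big\}
\le C\,\frac{(\#\La_j)^{2k}}{L_j}.
\]
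It holds with $k=1$ for sets of integers of positive upper density and with $k=2$ for the primes, by the usual
sieve bound. With $k$ large it holds for $\la_n=P(n)$, where $P$ is any non-constant polynomial with integer
coefficients, by the circle method \cite{Hua}.

\begin{thm}\label{thmG}
Let $(T_a)_{a\in\R^d}$ be a group with a totally ergodic Gaussian measure $\mu$ of full support.\smallskip

{\rm(i)} If $(\la_n)$ satisfies condition $(E)$, then $\bigcap\limits_{a\in\R^d\sm\{0\}}HC(\{T_{\la_na}\})$ is a
$G_\de$ and dense subset of $X$ of full $\mu$-measure.\smallskip

{\rm(ii)} For $\mu$-almost every $x$ and every bounded continuous $f:X\to\R$,
\[
\lim_{|a|\to\infty}\int_0^1f(T_{ta}x)\,dt=\int f\,d\mu .
\]
Every such $x$ is frequently hypercyclic for every $T_a$, $a\ne0$.
\end{thm}

\begin{cor}\label{corH}
Let $X$ be a Hilbert space, or more generally a Banach space of type $2$. If $(T_a)_{a\in\R^d}$ has a totally
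ergodic measure $\mu$ of full support with $\int\|x\|^2d\mu<+\infty$, then the $T_a$, $a\neq0$, have a common
frequently hypercyclic vector, and $\bigcap_{a\ne0}HC(\{T_{\la_na}\})$ is residual for every sequence satisfying
$(E)$.
\end{cor}

The translations of $H(\C)$ preserve no Gaussian measure of full support. In the plane, however, we can dispense
with every assumption on the form or the moments of the measure.

\begin{thm}\label{thmP}
Let $(T_a)_{a\in\C}$ be a group with a totally ergodic measure of full support. Then
$\bigcap\limits_{a\in\C\sm\{0\}}HC(T_a)$ is a $G_\de$ and dense subset of $X$.
\end{thm}

We show in Section 6 that Theorem \ref{thmP} contains the theorem of Costakis and Sambarino, and that Theorem
\ref{thmG} applies to groups which are not even mixing. A restriction on the gaps is necessary, since no group
has a common hypercyclic vector along an increasing positive sequence with $\liminf\la_{n+1}/\la_n>1$, see
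\cite{Ba}. We shall also see that $(E)$ cannot be replaced by $(\Si)$. Our theorems do not imply those of
\cite{T1}, \cite{T2} or \cite{Ba}, and Question \ref{Q1} remains open for arbitrary measures when $d\ge3$ or when
the gaps are large.

Let us describe the proofs. In Theorem \ref{thmG} the ergodic averages in the direction $a$ may converge
arbitrarily slowly, so a union bound over a fine partition of the parameter set is useless. We measure the
distance between two parameters by the spectral measure instead. For this distance the number of pieces needed
is polynomial in the precision and \textit{does not depend on the length of the average}. The counting uses
Dudley's sampling argument \cite{Du}, which was applied to functions of bounded variation by Nolan and Pollard
\cite{NP}. Hypercontractivity and chaining then give uniformity in $a$ for a special class of test functions,
and convexity of seminorms removes this restriction.

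In Theorem \ref{thmP} we average along rays with the weight $dr/r$, the continuous counterpart of the series in
$(\Si)$. We show that a typical $x$ visits a given open set with positive frequency on all rays but finitely many,
and that on \textit{every} ray it spends most of the time in a compact set. The underlying inequality is related
to the logarithmic $L^2$ bound for the maximal directional Hilbert transform \cite{CDR}. Linearity enters at the
end: adding a small multiple of a second typical vector repairs the exceptional rays and does not spoil the
others.

For ergodicity in a fixed direction we refer to Pugh and Shub \cite{PS} and to \cite{RRS}. Recent results on
common frequent hypercyclicity can be found in \cite{ECMM}, and random common vectors for countable families of
weighted shifts are constructed in \cite{MM}.

Section 2 reduces the two theorems to two propositions. The first is proved in Sections 3 and 4, and the second
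in Section 5. Section 6 contains the proof of Corollary \ref{corH} and the examples.

\section{A reduction of Theorems \ref{thmG} and \ref{thmP}}
\noindent We write $\E$ for integration with respect to $\mu$ and $\|\cdot\|_r$ for the norm of $L^r(\mu)$. The
letter $C$ denotes constants which may change from line to line. A bounded function $f:X\to\R$ is called
\textit{Lipschitz} if $|f(x)-f(y)|\le q(x-y)$ for some continuous seminorm $q$.

We consider probability measures $\si_j$ on $\R$ and sets $K_j\subset\R^d$ of one of the following two kinds.
\smallskip

(A) $\si_j$ is the uniform measure on the set $\La_j$ of condition $(E)$, and $K_j=K$ is a fixed compact subset
of $\R^d\sm\{0\}$.\smallskip

(B) $\si_j$ is Lebesgue measure on $[0,1]$, and $K_j=\{a:|a|\ge j\}$.\smallskip

\noindent In both cases we put
\[
A_{j,a}f(x):=\int f(T_{\la a}x)\,d\si_j(\la).
\]
For a compact $K\subset\R^d$, a set $J\subset\R$ and an open $V\subset X$ we put
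\[
\mathcal O(K,J,V):=\{x\in X:\ \forall a\in K\ \exists\la\in J,\ T_{\la a}x\in V\}.
\]

\begin{prop}\label{propG}
Let $\mu$ be a totally ergodic Gaussian measure. In cases {\rm(A)} and {\rm(B)}, every Lipschitz function $f$
satisfies
\[
\lim_{j\to+\infty}\E\sup_{a\in K_j}|A_{j,a}f-\E f|=0 .
\]
\end{prop}

\begin{prop}\label{propP}
Under the hypothesis of Theorem \ref{thmP}, let $\mathbb T$ be the unit circle. For every non-empty open set $V$
the set $\mathcal O(\mathbb T,[1,+\infty),V)$ is dense in $X$.
\end{prop}

\subsection{Deduction of the theorems}
We use the following result of \cite{CMP}. \textit{Let $(S_t)_{t\ge0}$ be a strongly continuous semigroup on $X$.
If $\{S_tx:t\ge0\}$ is dense, then $x$ is hypercyclic for each $S_t$, $t>0$. If $\{t:S_tx\in V\}$ has positive
lower density for every non-empty open $V$, then $x$ is frequently hypercyclic for each $S_t$, $t>0$.}

The sets $\mathcal O(K,J,V)$ are open, by joint continuity and the compactness of $K$. The set
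$\bigcap_{a\ne0}HC(\{T_{\la_na}\})$ is the intersection of the sets $\mathcal O(K,\La,V)$, where $V$ runs through
a countable base and $K$ through the shells $\{1/m\le|a|\le m\}$. In particular it is always $G_\de$.

Given $V$, choose a Lipschitz function $f\not\equiv0$ with $0\le f\le1_V$. Since $\mu$ has full support,
$\E f>0$. Outside $\mathcal O(K,\La,V)$ the supremum in Proposition \ref{propG}, case (A), is at least $\E f$ for
every $j$. So $\mathcal O(K,\La,V)$ has full measure. As sets of full measure are dense, Theorem \ref{thmG}(i)
follows.

In case (B) the supremum decreases with $j$, so it tends to $0$ almost everywhere. There is a countable family of
Lipschitz functions such that the indicator of every open set is an increasing limit of members of the family.
Fix an $x$ for which convergence holds for the whole family. The portmanteau theorem, applied along an arbitrary
sequence $a\to\infty$, gives the limit in Theorem \ref{thmG}(ii). Hence on every ray the orbit of $x$ visits each
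open set $V$ with lower density at least $\mu(V)$, and the result of \cite{CMP} completes the proof of (ii).

Finally, Proposition \ref{propP} and Baire's theorem give a residual set of vectors whose orbit is dense along
every ray. Theorem \ref{thmP} follows, again by \cite{CMP}.

\subsection{Spectral measures}
Let $\mu$ be invariant. The maps $F\mapsto F\circ T_a$ form a strongly continuous unitary group on $L^2(\mu)$.
For a finite signed measure $\kappa$ on $\R^d$ put
\[
\kappa*F(x):=\int F(T_ax)\,d\kappa(a),\qquad\widehat\kappa(\xi):=\int e^{i\ip a\xi}d\kappa(a).
\]
Every $F\in L^2(\mu)$ has a spectral measure $\rho_F$ on $\R^d$, and
\begin{equation}\label{spec}
\|\kappa*F\|_2^2=\int|\widehat\kappa|^2\,d\rho_F .
\end{equation}
A \textit{bump} is a smooth, compactly supported probability density $\psi$ on $\R^d$. Let $G\in L^2(\mu)$ and
$F=\psi*G$. By Fubini's theorem, $a\mapsto F(T_ax)$ is continuous for almost every $x$; if $G$ is a bounded
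Borel function, this holds for every $x$. Since $d\rho_F=|\widehat\psi|^2d\rho_G$,
\begin{equation}\label{moment}
\int(1+|\xi|^2)\,d\rho_F(\xi)\le C_\psi\|G\|_2^2 .
\end{equation}
A \textit{slab} of width $\eta$ is a set $\{\xi:|\ip b\xi-c|\le\eta/2\}$, where $|b|=1$ and $c\in\R$. The first
assertion of the next lemma goes back to \cite{PS}.

\begin{lem}\label{slab}
Let $\mu$ be totally ergodic and let $F\in L^2(\mu)$, $\E F=0$. Then $\rho_F$ vanishes on every affine
hyperplane. Moreover the supremum of $\rho_F(S)$ over the slabs $S$ of width $\eta$ tends to $0$ with $\eta$.
\end{lem}
\begin{Proof}
The spectral projection $F'$ of $F$ on the hyperplane $\{\ip b\xi=c\}$ has mean zero and satisfies
$F'\circ T_{tb}=e^{itc}F'$. It is invariant under $T_{tb}$ for some $t\ne0$, so $F'=0$.

Suppose that slabs $S_n$, with parameters $b_n,c_n$ and widths tending to $0$, have measure at least $\de>0$.
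They all meet a fixed compact set, so we may assume that $b_n\to b$ and $c_n\to c$. Then $\limsup S_n$ has measure
at least $\de$ and lies in $\{\ip b\xi=c\}$, a contradiction. \qb
\end{Proof}

\section{Construction of the coverings of the parameter set}
\noindent Put $m_j(t):=\int e^{i\la t}d\si_j(\la)$. In the spectral representation, $A_{j,a}$ is multiplication
by the function
\[
m_{j,a}(\xi):=m_j(\ip a\xi).
\]
Let $p:=2k$ in case (A) and $p:=2$ in case (B). The constants of this section do not depend on $j$.

\subsection{Step 1. Size and variation of the multipliers}

\begin{lem}\label{var}
{\rm(a)} For $B\ge1$, the total variation of $|m_j|^pm_j$ on the interval
$I_{j,B}:=\{\ip a\xi:a\in K_j,\ |\xi|\le B\}$ is at most $CB$.\smallskip

{\rm(b)} If $\mu$ is totally ergodic and $F\in L^2(\mu)$ has mean zero, then
\[
\lim_{j\to+\infty}\sup_{a\in K_j}\|m_{j,a}\|_{L^2(\rho_F)}=0 .
\]
\end{lem}
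\begin{Proof}
We have $|m_j|\le1$, and the derivative of $|m_j|^pm_j$ has modulus at most $(p+1)|m_j|^p|m_j'|$.

In case (B), $|m_j'|\le1$ and $|m_j(t)|\le2/|t|$. So the variation on the whole line is finite, which gives (a).
For $a\in K_j$ we have $|m_{j,a}|\le\e$ outside a slab of width $4/(\e j)$, and (b) follows from Lemma
\ref{slab}.

In case (A), let $\phi\ge0$ be a multiple of the Fej\'er kernel such that $\phi\ge1$ on $[0,1]$ and
$\widehat\phi$ is supported in $[-1,1]$. Expanding $|m_j|^{2k}$ and using $(E)$ we get, for every $t_0\in\R$,
\begin{equation}\label{restr}
\int_{t_0}^{t_0+1}|m_j|^{p}\,dt\le\int_\R|m_j(t)|^{2k}\phi(t-t_0)\,dt\le\frac C{L_j}.
\end{equation}
Since $|m_j'|\le L_j$ and $K$ is bounded, (a) follows.

For (b), fix $\e\in(0,1)$ and $B\ge1$, and let $j$ be so large that $L_j\ge1$. Take a maximal
$(\e/L_j)$-separated subset of $\{t\in I_{j,B}:|m_j(t)|>\e\}$. The open intervals of length $\e/L_j$ centred at its
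points are disjoint, and $|m_j|\ge\e/2$ on them. By (\ref{restr}) their number is at most a constant $N(\e,B)$.
Therefore, for $a\in K$, the set $\{|\xi|\le B:|m_{j,a}(\xi)|>\e\}$ is covered by $N(\e,B)$ slabs of width
$2/(L_j\min_K|a|)$. Lemma \ref{slab} gives
\[
\limsup_{j\to+\infty}\ \sup_{a\in K}\int|m_{j,a}|^2d\rho_F\le\e^2\|F\|_2^2+\rho_F(|\xi|>B),
\]
and we let $\e\to0$, $B\to+\infty$. \qb
\end{Proof}

\subsection{Step 2. Counting the parameters}
Put $D:=2d(p+4)$.

\begin{lem}\label{cover}
Let $\rho$ be a finite measure on $\R^d$ with finite second moment. There is $C$ such that, for all $j$ and all
$\e\in(0,1]$, every $\e$-separated subset of $\{m_{j,a}:a\in K_j\}\subset L^2(\rho)$ has at most $C\e^{-D}$
elements.
\end{lem}
\begin{Proof}
We may assume that $\rho$ is a probability measure. Let $f_l=m_{j,a_l}$, $1\le l\le N$, be at mutual distances at
least $\e$, with $N\ge2$. Since $|f_l|\le1$, for $l\ne l'$ we have
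\[
\e^2\le\frac{\e^2}4+4\rho\big(|f_l-f_{l'}|>\e/2\big).
\]
Choose $B=C/\e\ge1$ so that $\rho(|\xi|>B)\le\e^2/16$. Then each of the sets
\[
Y_{l,l'}:=\{\xi:|\xi|\le B,\ |f_l(\xi)-f_{l'}(\xi)|>\e/2\}
\]
has measure at least $\e^2/8$. Draw $n:=\lceil16\e^{-2}\log N\rceil$ independent points with law $\rho$. The
probability that they all miss a given $Y_{l,l'}$ is at most $e^{-n\e^2/8}\le N^{-2}$. So there are
$\xi_1,\ldots,\xi_n$ such that every $Y_{l,l'}$ contains one of them.

For complex numbers we have the standard inequality
\[
|z-w|^{p+1}\le2^p\,\big||z|^pz-|w|^pw\big| .
\]
By Lemma \ref{var}(a), there are $M\le C\e^{-p-2}$ points $t_1,\ldots,t_M$ which cut $I_{j,B}$ into intervals on
each of which $m_j$ oscillates by at most $\e/2$. Attach to $a\in\R^d$ the set of pairs $(u,v)$ for which
$\ip a{\xi_u}\le t_v$. If $a_l$ and $a_{l'}$ had the same set, we would have
$|f_l(\xi_u)-f_{l'}(\xi_u)|\le\e/2$ whenever $|\xi_u|\le B$. Thus $a_1,\ldots,a_N$ have different sets. But $nM$
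half-spaces divide $\R^d$ into at most $\sum_{i\le d}\binom{nM}{i}\le(nM+1)^d$ cells. Hence
\[
N\le\big(C\e^{-p-4}\log N\big)^d\le C\e^{-d(p+4)}\sqrt N ,
\]
which is the desired bound. \qb
\end{Proof}

\section{Proof of Proposition \ref{propG}}
\noindent In this section $\mu$ is Gaussian and totally ergodic, and $X$ is regarded as a real space. For
$0<s<1$ let
\[
P_sG(x):=\int G\big(sx+\sqrt{1-s^2}\,y\big)\,d\mu(y).
\]
This operator preserves $\E$. It commutes with the group, because $T_a$ is linear and preserves $\mu$. We use
three classical facts, for which see \cite{Bo}.\smallskip

1) Every continuous seminorm has finite moments of all orders (Fernique).\smallskip

2) For every continuous seminorm $q$ and every $\de>0$ there is a continuous operator $\pi$ of finite rank with
$\E\,q(x-\pi x)<\de$. One takes a partial sum of the Karhunen--Lo\`eve expansion, formed with an orthonormal basis
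which consists of continuous functionals.\smallskip

3) $\|P_sG\|_r\le\|G\|_2$ if $r>2$ and $s^2\le1/(r-1)$ (Nelson).\smallskip

We fix $r:=2D$ and $s:=(r-1)^{-1/2}$. It matters below that $s$ does not depend on the function being averaged.

\subsection{Step 1. Smoothed functions}

\begin{lem}\label{chain}
Let $G\in L^2(\mu)$ be real, let $\psi$ be a bump and let $F=\psi*P_sG$. Then
$\E\sup_{a\in K_j}|A_{j,a}F-\E F|\to0$.
\end{lem}
\begin{Proof}
We may assume that $\E G=0$. Let $\rho$ be the spectral measure of $\psi*G$; it has finite second moment by
(\ref{moment}). Fix $j$ and put $Z_a:=A_{j,a}F=P_sA_{j,a}(\psi*G)$. By 3) and (\ref{spec}),
\begin{align*}
\|Z_a-Z_b\|_r&\le\Delta(a,b):=\|m_{j,a}-m_{j,b}\|_{L^2(\rho)},\\
\|Z_a\|_r&\le\de_j:=\sup_{a'\in K_j}\|m_{j,a'}\|_{L^2(\rho)}
\end{align*}
for $a,b\in K_j$. By Lemma \ref{var}(b), $\de_j\to0$.

Let $K'\subset K_j$ be finite, and let $\mathcal N_l$ be a maximal $2^{-l}$-separated subset of $K'$ for the
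pseudometric $\Delta$. Lemma \ref{cover} gives $(\#\mathcal N_l)^{1/r}\le C2^{l/2}$. Join each point of
$\mathcal N_{i+1}$ to a point of $\mathcal N_i$ at distance less than $2^{-i}$. For large $i$, each $Z_a$,
$a\in K'$, coincides almost everywhere with some $Z_b$, $b\in\mathcal N_i$. The maximum of $N$ functions has
$L^r$ norm at most $N^{1/r}$ times the largest of their norms. Hence, for every $l\ge0$,
\[
\Big\|\max_{a\in K'}|Z_a|\Big\|_r\le C2^{l/2}\de_j+C\sum_{i\ge l}2^{(i+1)/2}\,2^{-i}
\le C\big(2^{l/2}\de_j+2^{-l/2}\big),
\]
where $C$ does not depend on $j$, $l$ or $K'$. Since $Z_a(x)$ is continuous in $a$ for almost every $x$, the same
bound holds for the supremum over $K_j$. Let $j\to+\infty$ and then $l\to+\infty$. \qb
\end{Proof}

\subsection{Step 2. Seminorms}

\begin{lem}\label{semi}
For every continuous seminorm $q$,
\[
\limsup_{j\to+\infty}\E\sup_{a\in K_j}A_{j,a}q\le s^{-1}\E q .
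\]
\end{lem}
\begin{Proof}
For $\eta>0$ the seminorm $q_\eta(x):=\sup_{|h|\le\eta}q(T_hx)$ is continuous. If $\psi$ is a bump supported in
$\{|h|\le\eta\}$, then $q\le\psi*q_\eta$. Since $q_\eta$ is convex and $\mu$ is symmetric,
$P_sq_\eta(x)\ge q_\eta(sx)=sq_\eta(x)$. Therefore
\[
q\le s^{-1}\,\psi*P_sq_\eta\quad\text{everywhere on }X .
\]
By 1) and Lemma \ref{chain} the upper limit in question is at most $s^{-1}\E q_\eta$. As $\eta\to0$, $q_\eta$
decreases to $q$, and the lemma follows. \qb
\end{Proof}

\subsection{Step 3. Lipschitz functions}
Let $f$ be bounded, with $|f(x)-f(y)|\le q(x-y)$, and let $\de>0$. Take $\pi$ as in 2). On its range $Y$ choose a
norm $|\cdot|$, scaled so that $\E|\pi x|<\de$. There is a continuous function on $Y$, periodic with respect to a
lattice and bounded by $\sup|f|$, which agrees with $f$ on the ball $\{|y|\le2\sup|f|\}$. Approximating it
uniformly, we obtain a real trigonometric polynomial $\tau$ with $|f(y)-\tau(y)|\le\de+|y|$ for all $y\in Y$. Thus
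\[
|f-\tau\circ\pi|\le\de+q',\qquad q'(x):=q(x-\pi x)+|\pi x|,\qquad\E q'<2\de .
\]
Next choose a bump $\psi$ with support so close to $0$ that the continuous seminorm
$q''(x):=\int q(T_hx-x)\psi(h)\,dh$ has $\E q''<\de$. Put $F:=\psi*(\tau\circ\pi)$. Since $|f-\psi*f|\le q''$,
\begin{equation}\label{approx}
|f-F|\le\de+Q\quad\text{everywhere on }X,
\end{equation}
where $Q:=\psi*q'+q''$ is a continuous seminorm with $\E Q<3\de$.

For a continuous real-linear functional $\ell$, the function $P_s(e^{i\ell/s})$ is a positive multiple of
$e^{i\ell}$. So $\tau\circ\pi=P_sG$ for a bounded real function $G$, and Lemma \ref{chain} applies to $F$. By
(\ref{approx}) we have $|\E f-\E F|\le4\de$, and Lemma \ref{semi} gives
\[
\limsup_{j\to+\infty}\E\sup_{a\in K_j}|A_{j,a}f-\E f|\le\de+\frac{3\de}s+4\de .
\]
Since $\de$ is arbitrary, Proposition \ref{propG} is proved. \qb

\section{Proof of Proposition \ref{propP}}
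\noindent Now $d=2$, we identify $\R^2$ with $\C$, and $\mu$ is any totally ergodic measure of full support. For
$x\in X$, $\theta\in[0,2\pi)$ and $R\ge2$ define a probability measure $\nu_{x,\theta,R}$ on $X$ by
\[
\nu_{x,\theta,R}(F):=\frac1{\log R}\int_1^RF(T_{re^{i\theta}}x)\,\frac{dr}r .
\]

\subsection{Step 1. Dependence on the direction}

\begin{lem}\label{mult}
Let $\Phi(t):=\int_1^Re^{irt}\,dr/r$. There is an absolute constant $C$ such that, for $u\ge0$ and $0<h\le\pi$,
\[
\int_0^{2\pi}\big|\Phi(u\cos(\theta+h))-\Phi(u\cos\theta)\big|^2d\theta\le C\min\{h,\ h^2R^2u^2\}.
\]
\end{lem}
\begin{Proof}
We have $\Phi'(t)=(e^{iRt}-e^{it})/t$, so $|\Phi'(t)|\le\min\{R,2/|t|\}$. The bound by $R$ gives the second
estimate. Moreover $\Phi(t)-\Phi(-t)=2i\int_1^R\sin(rt)\,dr/r$ is bounded by an absolute constant. Hence, for
non-zero $t$ and $t'$,
\[
|\Phi(t)-\Phi(t')|\le2\big|\log|t/t'|\big|+C\,1_{\{tt'<0\}} .
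\]
The numbers $\cos\theta$ and $\cos(\theta+h)$ have opposite signs on a set of measure $2h$. The Fourier
coefficients of $\log|\cos\theta|$ are $O(1/|n|)$, so Parseval's identity gives
\[
\int_0^{2\pi}\Big(\log\Big|\frac{\cos(\theta+h)}{\cos\theta}\Big|\Big)^2d\theta
\le C\sum_{n\ge1}\frac{\min\{1,n^2h^2\}}{n^2}\le Ch .
\]
This proves the first estimate. \qb
\end{Proof}

\begin{lem}\label{bessel}
Let $\psi$ be a bump, $G$ a bounded real Borel function and $F=\psi*G$. Let $\overline F_R(x)$ be the mean of
$\nu_{x,\theta,R}(F)$ over $\theta$. There are functions $H_R,H_R'\ge0$ with
\[
\|H_R\|_2\le C_\psi\|G\|_2,\qquad\lim_{R\to+\infty}\|H_R'\|_2=0,
\]
which have the following properties.\smallskip

{\rm(a)} $\sup_\theta|\nu_{x,\theta,R}(F)-\overline F_R(x)|\le H_R(x)$ for all $x$.\smallskip

{\rm(b)} If $\theta_1,\ldots,\theta_m$ are distinct, then for all large $R$ and all $x$
\[
\Big(\sum_{l=1}^m\big|\nu_{x,\theta_l,R}(F)-\overline F_R(x)\big|^2\Big)^{1/2}\le H_R(x)+\sqrt m\,H_R'(x).
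\]
\end{lem}
\begin{Proof}
The function $g(\theta):=(\log R)\,\nu_{x,\theta,R}(F)$ is continuous and periodic. Write $g_I$ for its mean over
an interval $I$. Let $\mathcal D_n$ be the partition of $[0,2\pi)$ into $2^n$ equal half-open intervals, let
$I^-,I^+$ be the two halves of $I$, and put
\[
D_n(x):=\Big(\sum_{I\in\mathcal D_n}|g_{I^+}-g_{I^-}|^2\Big)^{1/2}.
\]
With $h=\pi2^{-n}$, the Cauchy--Schwarz inequality gives
\[
D_n(x)^2\le\frac1h\int_0^{2\pi}|g(\theta+h)-g(\theta)|^2d\theta .
\]
As a function of $x$, $g(\theta)$ is obtained from $F$ by the multiplier $\Phi(|\xi|\cos(\theta-\arg\xi))$. So
(\ref{spec}), Lemma \ref{mult} and (\ref{moment}) yield
\[
\|D_n\|_2\le C_\psi\min\{1,2^{-n/2}R\}\,\|G\|_2 .
\]
Therefore the functions
\[
H_R:=\frac1{\log R}\sum_{n\ge0}D_n,\qquad H_R':=\frac1{\log R}\sum_{0\le n\le\sqrt{\log R}}D_n
\]
satisfy the stated norm estimates.

If $I_n$ is the interval of $\mathcal D_n$ containing $\theta$, then $g_{I_n}\to g(\theta)$, and so
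\[
|g(\theta)-g_{[0,2\pi)}|\le\sum_{n\ge0}|g_{I_n^+}-g_{I_n^-}| .
\]
This gives (a). For (b), apply the triangle inequality in $\R^m$ to this series. The $n$-th term contributes at
most $\sqrt mD_n$, and at most $D_n$ if $\theta_1,\ldots,\theta_m$ lie in different intervals of $\mathcal D_n$.
For large $R$ the latter holds for every $n>\sqrt{\log R}$. \qb
\end{Proof}

\subsection{Step 2. The rays of a typical vector}

\begin{lem}\label{rays}
Let $V$ be a non-empty open set. There is $c>0$ such that, for every sequence $R_i\to+\infty$ and almost every
$x$, the following holds along a subsequence of $(R_i)$ which depends on $x$.\smallskip

{\rm(a)} For every $\de>0$ there is a compact set $L\subset X$ with $\nu_{x,\theta,R_i}(X\sm L)<\de$ for all
$\theta$ and all $i$.\smallskip

{\rm(b)} There is a finite set $Z$ such that, for each $\theta\notin Z$, we have $\nu_{x,\theta,R_i}(V)\ge c$ for
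all large $i$.
\end{lem}
\begin{Proof}
Choose a non-empty open set $V_0$ and $\eta>0$ such that $T_hV_0\subset V$ for $|h|\le\eta$. Let $\psi$ be a bump
supported in $\{|h|\le\eta\}$ and put $F:=\psi*1_{V_0}$. Then $F\le1_V$ and $\E F=\mu(V_0)=:2c>0$. Let
$\overline F_R,H_R,H_R'$ be as in Lemma \ref{bessel}. For each $\theta$, the mean ergodic theorem shows that
$\nu_{x,\theta,R}(F)\to2c$ in $L^2(\mu)$. Integrating over $\theta$ we get $\overline F_R\to2c$ in $L^2(\mu)$.
After passing to a subsequence, we may assume that $\overline F_{R_i}\to2c$ and $H'_{R_i}\to0$ almost everywhere.

Take compact sets $M_n$ with $\mu(X\sm M_n)\le16^{-n}$. The function $F^{(n)}:=\psi*1_{X\sm M_n}$ equals $1$
outside the compact set $M_n':=\{T_hy:|h|\le\eta,\ y\in M_n\}$. The mean of $\nu_{x,\theta,R}(F^{(n)})$ over
$\theta$ has $L^2$ norm at most $4^{-n}$, so by Lemma \ref{bessel}(a) its supremum over $\theta$ has $L^2$ norm
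at most $C4^{-n}$. Thus the expectation of
\[
S_R(x):=H_R(x)+\sum_{n\ge1}2^n\sup_\theta\nu_{x,\theta,R}(F^{(n)})
\]
is bounded in $R$. By Fatou's lemma, almost every $x$ admits a subsequence along which $S_{R_i}(x)$ is bounded,
say by $S$. Along it $\nu_{x,\theta,R_i}(X\sm M_n')\le2^{-n}S$, which is (a).

If some $\theta_1$ satisfies $\nu_{x,\theta_1,R_i}(F)<c$ for infinitely many $i$, keep only these $i$. Repeat
with a new direction $\theta_2$, if there is one, and so on. If $m$ steps are possible, we let $i\to+\infty$ in
Lemma \ref{bessel}(b) and obtain $c\sqrt m\le S$. So the process stops, and the directions selected form the set
$Z$ of (b). \qb
\end{Proof}

\subsection{Step 3. Correction of the exceptional rays}
Let $U$ and $V$ be non-empty open sets. Choose a non-empty open set $V'$ and an open neighbourhood $W$ of $0$ with
$V'+W\subset V$. Since $\mu(U)>0$, Lemma \ref{rays} provides $x\in U$, a sequence $(R_i)$, a number $c>0$ and a
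finite set $Z$ for which (a) and (b) hold with $V'$ in place of $V$. These are fixed from now on.

Let $\theta\in Z$. A compact set is covered by finitely many translates of $W$. So by (a) there is
$z_\theta\in X$ such that
\[
J_\theta:=\{r\ge1:T_{re^{i\theta}}x\in z_\theta+W\}
\]
has positive upper logarithmic density, and therefore positive upper density.\smallskip

{\bf Claim:} For every non-empty open set $O$ and almost every $y$ there is $r\in J_\theta$ with
$T_{re^{i\theta}}y\in O$.\smallskip

Indeed, let $Y$ be the closed set of those $y$ for which this fails. By Lemma \ref{slab} the flow
$(T_{re^{i\theta}})_{r\in\R}$ has continuous spectrum, that is, it is weakly mixing. So
$\mu(Y\cap T_{re^{i\theta}}^{-1}O)\to\mu(Y)\mu(O)$ as $r\to+\infty$ outside a set of density zero. The left side
vanishes for $r\in J_\theta$ and $\mu(O)>0$. Hence $\mu(Y)=0$.\smallskip

We apply the Claim to the countably many sets $O=n(V'-z_\theta)$, where $n\in\N$ and $\theta\in Z$. We also apply
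Lemma \ref{rays}(a) to the sequence $(R_i)$ fixed above. This gives a vector $y$, a compact set $L$ and a
subsequence of $(R_i)$ such that:\smallskip

1) for all $n\in\N$ and $\theta\in Z$ there is $r\in J_\theta$ with $T_{re^{i\theta}}(y/n)\in V'-z_\theta$;
\smallskip

2) $\nu_{y,\theta,R_i}(X\sm L)<c$ for all $\theta$, along the subsequence.\smallskip

Take $n$ so large that $n^{-1}L\subset W$ and $w:=x+y/n\in U$. If $\theta\in Z$, the number $r$ given by 1)
satisfies
\[
T_{re^{i\theta}}w\in(z_\theta+W)+(V'-z_\theta)\subset V .
\]
If $\theta\notin Z$, then $\nu_{x,\theta,R_i}(V')\ge c>\nu_{y,\theta,R_i}(X\sm L)$ for some $i$. So there is
$r\in[1,R_i]$ with $T_{re^{i\theta}}x\in V'$ and $T_{re^{i\theta}}y\in L$, and then
$T_{re^{i\theta}}w\in V'+W\subset V$. Thus $w\in U\cap\mathcal O(\mathbb T,[1,+\infty),V)$, and Proposition
\ref{propP} is proved. \qb

\section{Examples of groups with and without ergodic measures}
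\noindent An operator $S$ which preserves a Gaussian measure is ergodic if and only if, for every continuous
real-linear functional $\ell$, the measure on the circle with Fourier coefficients $\E[\ell\cdot\ell\circ S^n]$
has no atoms; see \cite{CFS} and \cite[Chapter 5]{BM}. It follows that an invariant Gaussian measure is totally
ergodic as soon as all the measures $\rho_\ell$ vanish on affine hyperplanes.

\subsection{Proof of Corollary \ref{corH}}
The barycentre of $\mu$ is fixed by the group, so after a translation we may assume that it is $0$. Since $X$ has
type $2$, there is a Gaussian measure $\gamma$ with the same covariance as $\mu$, see \cite[Chapter 9]{LT}. It is
invariant because its covariance is. It has full support because every non-zero functional has positive variance.
The measures $\rho_\ell$ are the same for $\gamma$ and for $\mu$, so $\gamma$ is totally ergodic by Lemma
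\ref{slab}. Now apply Theorem \ref{thmG} to $\gamma$. \qb

\subsection{One measure for each operator is not enough}

\begin{prop}\label{sep}
There is a group $(T_a)_{a\in\C}$ on a separable Banach space such that every $T_a$, $a\ne0$, is chaotic, mixing
and frequently hypercyclic, and has a strongly mixing invariant measure of full support, while
$\bigcap_{|a|=1}HC(T_a)=\emptyset$.
\end{prop}
\begin{Proof}
For a continuous $f:\C\to\C$ and $b\ge1$ put
\[
f_b^*(\theta):=\sup\{|f(z)|:\operatorname{dist}(z,[0,+\infty)e^{i\theta})<b\},\qquad
\|f\|:=\int_0^{2\pi}f_1^*(\theta)\,d\theta .
\]
The directions whose ray passes at distance less than $b$ from $z$ form an arc centred at $\arg z$, of length
comparable to $\min\{1,b/|z|\}$. Hence $|f(z)|\le C(1+|z|)\|f\|$, and the functions of finite norm form a Banach
space. Let $X$ be the closure of $C_c(\C)$ in this space. It is separable, since $\|f\|\le2\pi\sup|f|$.

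The set $\{f_b^*>t\}$ is the union of the above arcs over the points $z$ with $|f(z)|>t$. By the Vitali covering
lemma its measure is at most $Cb$ times that of $\{f_1^*>t\}$. For $T_af:=f(\cdot+a)$ we have
$(T_af)_1^*\le f^*_{1+|a|}$, so $\|T_a\|\le C(1+|a|)$. Strong continuity is clear on $C_c(\C)$ and extends to $X$.

Let $f\in C_c(\C)$ and $a\ne0$. The finite sums of distinct terms $T_{na}f$, $|n|\ge N$, are uniformly bounded.
They are supported in a fixed strip around the line $\R a$, at distance at least $N|a|-C$ from the origin. Their
norms are therefore $O(1/N)$. Thus $\sum_{n\in\mathbb Z}T_{na}f$ converges unconditionally, and $T_a$ satisfies
the Frequent Hypercyclicity Criterion. This gives all the listed properties of $T_a$, see \cite[Chapter 9]{GP}
and \cite{MP}.

Finally, the seminorm $\int_0^{2\pi}\limsup_{r\to+\infty}|f(re^{i\theta})|\,d\theta$ is dominated by $\|f\|$ and
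vanishes on $C_c(\C)$, hence on $X$. So every $f\in X$ satisfies $(T_{e^{i\theta}}^nf)(0)\to0$ for almost every
$\theta$, and for these $\theta$ it is not hypercyclic. \qb
\end{Proof}

\subsection{Ergodic groups which are not mixing}

\begin{prop}\label{nonmix}
For every $d$ there are a group $(T_a)_{a\in\R^d}$ on a separable Banach space, with a totally ergodic Gaussian
measure of full support, and a sequence of integers $(\la_n)$ satisfying $(\Si)$, such that
$\sup_n\|T_{\la_ne}\|<+\infty$ for $e=(1,0,\ldots,0)$. In particular $T_e$ is not mixing, and $(E)$ cannot be
replaced by $(\Si)$ in Theorem \ref{thmG}.
\end{prop}
\begin{Proof}
Let $\eta:=4^{-d}$ and $q_1:=1$. Given $q_j$, choose $M_j$ with $\sum_{m\le M_j}1/(mq_j)\ge1$, and then a multiple
$q_{j+1}$ of $q_j$ with $q_{j+1}\ge\eta^{-j}M_jq_j$. Let $(\la_n)$ enumerate the numbers $mq_j$,
$1\le m\le M_j$, in increasing order. The gaps tend to infinity and $\sum1/\la_n=+\infty$, so $(\Si)$ holds.

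Give $\Omega:=(\{0,1\}^d)^\N$ the uniform product measure. Let the distance between two points be $\eta^j$, where
$j$ is the first index at which they differ. Put
\[
\xi(\omega):=2\pi\sum_{j\ge1}\frac{\omega_j}{q_{j+1}}\in\R^d,\qquad\chi_a(\omega):=e^{i\ip a{\xi(\omega)}} .
\]
The Lipschitz constant of $\chi_a$ is at most $C|a|$. For $a=mq_le$ with $m\le M_l$ it is at most $C$. Indeed, the
terms with $j<l$ contribute multiples of $2\pi$ to $\ip a\xi$, and each term with $j\ge l$ contributes at most
$2\pi\eta^j$.

Let $X$ be the completion of the complex space $L^2(\Omega)$ for the norm
\[
\|f\|:=\sup\Big\{\Big|\int f\phi\Big|:\ \sup|\phi|\le1,\ \operatorname{Lip}(\phi)\le1\Big\},
\]
and let $T_a$ be multiplication by $\chi_a$. Then $\|T_a\|\le1+\operatorname{Lip}(\chi_a)$. The group is strongly
continuous on $L^2(\Omega)$, hence on $X$, and the operators $T_{\la_ne}$ are uniformly bounded.

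Let $(h_n)$ be a Haar basis of $L^2(\Omega)$. Its $j$-th level has fewer than $2^{dj}$ functions. Each has mean
zero and is supported in a set of diameter $\eta^j$, so its norm in $X$ is at most $\eta^j$. Thus
$\sum\|h_n\|<+\infty$, and $\sum g_nh_n$ converges almost surely in $X$ when the $g_n$ are independent standard
complex Gaussian variables. Its law $\mu$ has full support, since $L^2(\Omega)$ is dense. It is invariant, since
$T_a$ is unitary on $L^2(\Omega)$.

A continuous real-linear functional is given on $L^2(\Omega)$ by $\ell(f)=\operatorname{Re}\int f\phi$ with
$\phi\in L^2(\Omega)$, and $\E[\ell\cdot\ell\circ T_a]=\frac12\operatorname{Re}\int\chi_a|\phi|^2$. So $\rho_\ell$
is absolutely continuous with respect to the sum of the laws of $\xi$ and $-\xi$. The coordinates of $\xi$ are
independent and have no atoms, so these laws vanish on affine hyperplanes. Hence $\mu$ is totally ergodic. \qb
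\end{Proof}

\subsection{Entire functions}
If a random entire function $f$ has a translation invariant law and $\E|f(0)|^2<+\infty$, then the means of
$\E|f|^2$ over the circles $|z|=r$ do not depend on $r$, and $f$ is constant. So Theorem \ref{thmG} says nothing
about the complex translations of $H(\C)$. Theorem \ref{thmP} does apply to them.

\begin{prop}\label{entire}
The translation group of $H(\C)$ has a mixing, hence totally ergodic, measure of full support.
\end{prop}
\begin{Proof}
Weiss \cite{W} proved that every free ergodic probability preserving action $(S_z)_{z\in\C}$ on a standard space
admits a measurable function $\varphi$ such that $z\mapsto\varphi(S_z\omega)$ is entire and non-constant for
almost every $\omega$; see also \cite{BGLS}. Starting from a free mixing action, we get a random non-constant
entire function $f$ whose law is invariant and mixing.

Write $|h|_n:=\sup_{|z|\le n}|h(z)|$. Let $(p_n)$ be a sequence in which every polynomial with coefficients in
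$\mathbb Q+i\mathbb Q$ occurs infinitely often. We construct independent random entire functions $f_n$ with
invariant mixing laws, and functions $h_n$ in the supports of these laws, such that
\[
\mathbb P\big(|f_n|_n>2^{-n}\big)\le2^{-n},\qquad|h_1+\cdots+h_n-p_n|_n\le2^{-n}.
\]
At step $n$ choose $M$ with $\mathbb P(|f|_1>M)\le2^{-n}$. The support of the law of $f$ is invariant, so it
contains a function $g$ with $|g(0)|>M$ and $g'(0)\ne0$. For small $\e\le1/n$, the map $z\mapsto g(\e z)$ is
injective near $\{|z|\le n\}$ and sends this disk onto a closed Jordan domain disjoint from $\{|w|\le M\}$. By
Runge's theorem there is a polynomial $Q$, bounded by $2^{-n}$ on $\{|w|\le M\}$, for which $h_n(z):=Q(g(\e z))$
satisfies the second requirement. Let $f_n$ be an independent copy of $Q(f(\e z))$.

By the Borel--Cantelli lemma $\sum f_n$ converges almost surely in $H(\C)$. Its law is a factor of a product of
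mixing actions, so it is mixing. For each $n$, with positive probability $|f_m-h_m|_n\le2^{-n}/n$ for all
$m\le n$ and $|f_m|_m\le2^{-m}$ for all $m>n$. On this event $|\sum f_m-p_n|_n\le3\cdot2^{-n}$. Hence the law has
full support. \qb
\end{Proof}

We end with the case which our methods leave open.

\begin{que}
Does Theorem \ref{thmP} hold for groups $(T_a)_{a\in\R^d}$ with $d\ge3$? Does it hold in the plane along the
sequence $(n^2)$?
\end{que}

For the first question, our approach would require a substitute for Lemma \ref{rays}(a). This is a maximal
estimate of Nikodym type in $\R^d$, and the $L^2$ argument of Section 5 does not provide it.

\end{document}
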